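# Multiplicative thickness characterizes multi-transitivity, Δ-transitivity and multi-minimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Lü characterized multi-transitivity, Δ-transitivity and multi-minimality by requiring hitting or entering time sets to contain patterns $\{k+n_1,2k+n_2,\dots,rk+n_r\}$ for every choice of shifts $n_i$. We show that no shifts are needed. A system is multi-transitive if and only if every $N(U,V)$ is multiplicatively thick. It is Δ-transitive if and only if, for some $x$, every $N(x,U)$ is multiplicatively thick. A syndetic version characterizes multi-minimality. The first two criteria are optimal: no other family defined by containing dilated patterns works. We also determine all implications between different vectors for multi-transitivity and for Δ-transitivity. Finally, we show that the set of ratios $b/a$ for which $f^a\times f^b$ is not minimal can be arbitrary, which answers a question of Kwietniak and Oprocha.

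## 1. Introduction

A *system* $(X,f)$ is a continuous self-map of a compact metric space. "Opene" means open and non-empty. Write $\mathbb N=\{1,2,\dots\}$, $[r]=\{1,\dots,r\}$, and
$$N(U,V)=\{n\in\mathbb N:U\cap f^{-n}V\ne\emptyset\},\qquad N(x,U)=\{n\in\mathbb N:f^nx\in U\}.$$

A *family* $\mathcal F$ is an upward closed collection of subsets of $\mathbb N$. The system is *$\mathcal F$-transitive* if $N(U,V)\in\mathcal F$ for all opene $U,V$. A point $x$ is *$\mathcal F$-transitive* if $N(x,U)\in\mathcal F$ for all opene $U$. The system is *$\mathcal F$-point transitive* if it has such a point.

Throughout, $A$ and $B$ are finite non-empty subsets of $\mathbb N$, that is, vectors with distinct entries. Let $f^A=\prod_{a\in A}f^a$ act on $X^A$, and put $x^A=(x,\dots,x)$. The system is

- *$A$-transitive* if $f^A$ is transitive;
- *Δ-$A$-transitive* if some $x^A$ is a transitive point of $f^A$, meaning that its ω-limit set is $X^A$;
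- *$A$-minimal* if $f^A$ is minimal.

Writing $[\infty]$ in place of $A$ means that the property holds for every $[r]$. This defines *multi-transitivity*, *Δ-transitivity* and *multi-minimality* [16, 14].

### Previous results

Let $\mathcal F[A]$ consist of the sets $F$ such that, **for every choice of shifts** $(n_a)\in\mathbb Z_{\ge0}^A$, the set
$$\{k\in\mathbb N:ka+n_a\in F\text{ for all }a\in A\}$$
is non-empty. Define $\mathcal F_s[A]$ in the same way, with "syndetic" in place of "non-empty".

**Theorem (Chen–Li–Lü [3, 4]).** A system is $A$-transitive iff it is $\mathcal F[A]$-transitive. It is Δ-$A$-transitive iff it is $\mathcal F[A]$-point transitive. It is $A$-minimal iff it is $\mathcal F_s[A]$-point transitive.

The independent shifts are how these families encode a different open set in each coordinate. To my knowledge, these have remained the best characterizations by families. Later criteria use joint hitting times of many open sets [9], use characteristic factors and independence [2], or assume minimality [7].

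Glasner [6] proved that weakly mixing minimal systems are Δ-transitive. Glasscock, Koutsogiannis and Richter [8] noted that generic entering time sets in such systems are therefore multiplicatively thick. That is the easy direction of Theorem A(2) below.

Implications between different vectors have been studied through particular examples. It is known that $[r]$-transitivity does not imply $[r+1]$-transitivity [14]. Also, $\{2,3\}$-transitivity does not imply $\{1,2\}$-transitivity, and Δ-$\{1,2\}$-transitivity does not imply Δ-$\{1,p\}$-transitivity for $p>2$ [3]. Graphic flows are multi-minimal [1]. Kwietniak and Oprocha asked whether every weakly mixing $[2]$-minimal system is multi-minimal [14, Question 5].

### New results

Put
$$\mathcal T_r=\{F:\{k,2k,\dots,rk\}\subset F\text{ for some }k\in\mathbb N\},$$
$$\mathcal S_r=\{F:\{k,2k,\dots,rk\}\subset F\text{ for a syndetic set of }k\}.$$
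Let $\mathcal T_\infty=\bigcap_r\mathcal T_r$ and $\mathcal S_\infty=\bigcap_r\mathcal S_r$. Thus $\mathcal T_\infty$ is the classical family of *multiplicatively thick* sets.

**Theorem A (no shifts are needed).** Let $1\le r\le\infty$. A system is

1. $[r]$-transitive iff it is $\mathcal T_r$-transitive;
2. Δ-$[r]$-transitive iff it is $\mathcal T_r$-point transitive;
3. $[r]$-minimal iff it is $\mathcal S_r$-point transitive.

For $r\ge2$ these families strictly contain those of Chen, Li and Lü. For example, $2\mathbb N\in\mathcal S_\infty$, but $2\mathbb N\notin\mathcal F[A]$ whenever $|A|\ge2$ [3, Lemma 4.7].

Part (1) is the multiplicative analogue of Furstenberg's theorem that weak mixing is equivalent to thickness of every $N(U,V)$ [5]. In particular, a system is weakly mixing and multi-transitive iff every $N(U,V)$ is both additively and multiplicatively thick. Theorem 3.1 extends (1) and (2) to polynomial iterates.

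Write $F\preceq G$ if every finite $E\subset F$ satisfies $kE\subset G$ for some $k\in\mathbb N$. This is the multiplicative form of Di Nasso's finite embeddability. Call a family $\mathcal F$ *dilation-closed* if $F\in\mathcal F$ and $F\preceq G$ imply $G\in\mathcal F$. Examples include $\mathcal T_r$, the multiplicatively piecewise syndetic sets, and the sets of multiplicative upper Banach density at least $\delta$.

**Theorem B (optimality).** Let $\mathcal F$ be dilation-closed and $2\le r\le\infty$. The following are equivalent:

1. $\mathcal F\subset\mathcal T_r$;
2. every $\mathcal F$-transitive system is $[r]$-transitive;
3. every $\mathcal F$-point transitive system is Δ-$[r]$-transitive.

For $r=\infty$, the only non-empty dilation-closed family with these properties is $\mathcal T_\infty$.

Write $B\le A$ if $cB\subset A$ for some rational $c>0$. Write $B\le_\Delta A$ if $c(B\cup\{0\})+t\subset A\cup\{0\}$ for some rationals $c>0$ and $t$.

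**Theorem C (the hierarchies).**

1. As $X$ ranges over totally transitive systems, the collections $\{A:X\text{ is }A\text{-transitive}\}$ are exactly the non-empty down-sets for $\le$. Each is realized by a weakly mixing subshift.
2. As $X$ ranges over totally transitive systems, the collections $\{A:X\text{ is }\Delta\text{-}A\text{-transitive}\}$ are exactly the non-empty down-sets for $\le_\Delta$. Each is realized by a strongly mixing subshift.
3. For every $R\subset\mathbb Q\cap(1,\infty)$, there is a weakly mixing minimal homeomorphism that is $A$-minimal exactly when no ratio of two elements of $A$ lies in $R$.

Taking $R=\{r+1\}$ gives a weakly mixing system that is $[r]$-minimal but not $[r+1]$-minimal. So the answer to [14, Question 5] is negative, and no finite $r$ in Theorem A(3) suffices for multi-minimality.

For minimality we can also decide, for every vector, whether the shifts are redundant.

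**Theorem D.** Let $|A|\ge2$, and let $\mathcal S_A$ consist of the sets $F$ for which $\{k:kA\subset F\}$ is syndetic. Then $\mathcal S_A$-point transitivity is equivalent to $A$-minimality iff $A$ is not contained in a single non-zero residue class modulo any prime.

The classification of implications for minimality remains incomplete when the target vector has three or more entries. See Section 8.

## 2. Preliminaries

If $f$ is transitive, or if some point enters every opene set at a positive time, then $f$ has dense image and is onto. Preimages of opene sets are then opene. The corresponding time sets are infinite, because $N(\cdot,V)\supset m+N(\cdot,f^{-m}V)$ for every $m$.

We use two elementary facts about transitive systems.

**(F1)** If $m\in N(U,V)$ and $W=U\cap f^{-m}V$, then $m+N(W,W)\subset N(U,V)$.

**(F2)** Given opene $W_1,\dots,W_s$, there is an opene $W$ with $N(W,W)\subset\bigcap_iN(W_i,W_i)$. Indeed, transitivity gives $t_i\ge0$ for which $W=\bigcap_if^{-t_i}W_i$ is non-empty, and this $W$ works.

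We also quote four known results.

**(Q1)** [3, Proposition 5.3] A system is Δ-$A$-transitive iff, for all opene $U_0$ and $U_a$ $(a\in A)$, some $k\in\mathbb N$ satisfies $U_0\cap\bigcap_af^{-ka}U_a\ne\emptyset$. In that case $x^A$ is a transitive point for a residual set of $x$, so $k$ can be taken arbitrarily large.

**(Q2)** (Gottschalk–Hedlund; see [3, §2].) A system is minimal iff some point enters every opene set syndetically, iff every point does.

**(Q3)** [6, 14] A weakly mixing minimal system is Δ-transitive.

**(Q4)** [13] A minimal system that is not weakly mixing has a continuous $\varphi:X\to S^1$ with $\varphi\circ f=\lambda\varphi$ and $\lambda\ne1$.

For non-invertible $f$, (Q4) follows from the invertible case applied to the natural extension. Its fibres consist of asymptotic points, so eigenfunctions are constant on them.

## 3. Removing the shifts

Let $\mathcal P$ be the set of integer-valued polynomials with zero constant term and positive leading coefficient. For $p\in\mathcal P$ and $h\in\mathbb N$, put
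$$p_h(k)=p(h+k)-p(h).$$
Then $p_h\in\mathcal P$. For a finite non-empty $P\subset\mathcal P$, let $q$ be its eventually smallest member, and put
$$P_h=\{p_h:p\in P\},\qquad P'=\{p-q:p\in P,\ p\ne q\}.$$

A non-empty collection $\mathcal C$ of such sets is *closed* if, whenever it contains $P$, it contains every $P_h$, and also $P'$ when $|P|>1$. Let $\mathcal T(\mathcal C)$ consist of the sets $F$ such that, for each $P\in\mathcal C$, the set
$$\{k\in\mathbb N:p(k)\in F\text{ for all }p\in P\}$$
is non-empty. Define $\mathcal S(\mathcal C)$ by requiring these sets to be syndetic.

**Theorem 3.1.** Let $\mathcal C$ be closed, let $P\in\mathcal C$, and let $U_p,V_p$ $(p\in P)$ be opene.

(a) If the system is $\mathcal T(\mathcal C)$-transitive, there are arbitrarily large $n$ with $p(n)\in N(U_p,V_p)$ for all $p\in P$.

(b) If $x$ is $\mathcal T(\mathcal C)$-transitive, there are arbitrarily large $n$ with $p(n)\in N(x,U_p)$ for all $p\in P$.

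(c) If $x$ is $\mathcal S(\mathcal C)$-transitive, the set of $n$ in (b) is syndetic.

Passing from $P$ to $P'$ is the familiar differencing step, used in [14, §3] and [3, Proposition 5.10]. Here it serves to replace all the given open sets by a single one.

*Proof.* In each case $f$ is onto. We induct on $|P|$. When $|P|=1$, the appeals to $P'$ below impose no condition, and every large $h$ works.

(a) Choose $m\in N(U_q,V_q)$. Apply the induction hypothesis to $P'$ and the pairs $(U_p,f^{-m}V_p)$. It gives arbitrarily large $h$ such that
$$p(h)-q(h)+m\in N(U_p,V_p)\qquad(p\in P).$$
For $p=q$ this holds by the choice of $m$.

Take $h$ large enough that $c=q(h)-m\ge0$. By (F1) and (F2), there is one opene set $W$ with
$$p(h)-c+N(W,W)\subset N(U_p,V_p)\qquad(p\in P).$$
Since $P_h\in\mathcal C$ and $N(W,f^{-c}W)\in\mathcal T(\mathcal C)$, there is $k$ with $p_h(k)+c\in N(W,W)$ for all $p\in P$. Hence
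$$p(h+k)=(p(h)-c)+(p_h(k)+c)\in N(U_p,V_p).$$
As $h$ is arbitrarily large, so is $n=h+k$.

(b) Choose $m\in N(x,U_q)$. Apply the induction hypothesis to $P'$ and the sets $f^{-m}U_p$. It gives arbitrarily large $h$ such that $q(h)>0$ and
$$f^mx\in V:=\bigcap_{p\in P}f^{-(p(h)-q(h))}U_p.$$
Therefore
$$W:=f^{-q(h)}V=\bigcap_{p\in P}f^{-p(h)}U_p$$
is opene. By hypothesis, the set
$$K=\{k:p_h(k)\in N(x,W)\text{ for all }p\in P\}$$
is non-empty. For $k\in K$ we have $p(h+k)=p_h(k)+p(h)\in N(x,U_p)$ for every $p$.

(c) Under this hypothesis the set $K$ in (b) is syndetic, and so is $h+K$. ∎

**Proof of Theorem A.** The sets $P=\{n,2n,\dots,sn\}$, with $s\le r$ finite, form a closed collection, because $P_h=P$ and $P'=\{n,\dots,(s-1)n\}$. The associated families are $\mathcal T_r$ and $\mathcal S_r$. Theorem 3.1 gives the three "if" statements, using (Q2) for the third.

For the converses, take the same open sets in all coordinates. In (2) with $r=\infty$, use (Q1) and Baire's theorem to find one point that works for every $s$. In (3), every point works by (Q2). ∎

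**Polynomial iterates.** For $1\le d\le\infty$, the finite non-empty sets of members of $\mathcal P$ of degree at most $d$ form a closed collection $\mathcal C_d$. Thus $x$ is $\mathcal T(\mathcal C_d)$-transitive iff every tail of $\big((f^{p(n)}x)_{p\in P}\big)_n$ is dense in $X^P$, for every $P\in\mathcal C_d$. This characterizes the polynomial Δ-transitivity established for weakly mixing minimal systems in [10].

**A point form of Theorem A(1).** Let $F-F$ denote the set of positive differences of $F$. A system is $[r]$-transitive iff it is point transitive for the family
$$\{F:m+(F-F)\in\mathcal T_r\text{ for all }m\ge0\}.$$
Indeed, $N(x,W)-N(x,W)=N(W,W)$ for a transitive point $x$ [3, Lemma 3.3]. Sufficiency follows from (F1) and Theorem A(1). For necessity, choose $k>m$ with $ik\in N(f^{-m}W,W)$ for the required finitely many $i$. Then $ik\in m+N(W,W)$.

## 4. Proof of Theorem D

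By (Q2), $A$-minimality always implies $\mathcal S_A$-point transitivity.

Suppose that $A$ lies in one non-zero class modulo a prime $p$, and consider the cycle of length $p$. For each residue $u$, the conditions $ka\equiv u\pmod p$ $(a\in A)$ hold on a residue class of $k$. So the cycle is $\mathcal S_A$-point transitive. It is not $A$-minimal, since $f^A$ has period $p$ and acts on $p^{|A|}$ points.

Now suppose there is no such prime, and let $x$ be $\mathcal S_A$-transitive. Then $X$ is minimal by (Q2). Let $M$ be a minimal subset of the $f^A$-orbit closure of $x^A$.

For each opene $U$, the point $x^A$ enters $U^A$ syndetically. Finitely many preimages of $\overline U^{\,A}$ therefore cover its orbit closure, so $M$ meets $\overline U^{\,A}$. Shrinking $U$ to an arbitrary point shows that $M$ contains the whole diagonal.

Suppose $f$ is not weakly mixing. Take $\varphi,\lambda$ from (Q4), normalized by $\varphi(x)=1$. Since $x^A$ and $(fx)^A$ both lie in $M$, there are $k_i$ with $f^{ak_i}x\to fx$ for every $a\in A$. Pass to a subsequence with $\lambda^{k_i}\to z$. Then
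$$z^a=\lambda\qquad(a\in A).$$
As $|A|\ge2$, both $z$ and $\lambda$ are roots of unity. Each is a power of the other, so they have the same order $d>1$. The elements of $A$ are therefore congruent modulo $d$ and coprime to $d$. Any prime dividing $d$ contradicts our assumption.

Thus $f$ is weakly mixing. By (Q3) and projection from $X^{[\max A]}$, some diagonal point has dense $f^A$-orbit. That point lies in $M$, so $M=X^A$. ∎

## 5. The two transitivity hierarchies

### Necessary conditions

**Lemma 5.1.**

(a) If $f$ is $A$-transitive and $|A|\ge2$, then $f$ is totally transitive.

(b) If $f$ is totally transitive and $A$-transitive, then it is $dA$-transitive for every $d\in\mathbb N$. Moreover, $f^A$ and $f^{dA}$ have the same transitive points.

*Proof.* (a) Fix $d$. By (F2), among the sets $N(W,W)\bmod d$ there is one, $G$, contained in all the others. Fix $W$ realizing it. By (F1), $G+G\subset G$, so $G$ is a subgroup of $\mathbb Z/d$.

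Take distinct $a,b\in A$. For any $i,j\ge0$, $A$-transitivity gives $k$ with $ka+i,\ kb+j\in N(W,W)$. Hence $(a,b)$ generates $((\mathbb Z/d)/G)^2$. The square of a non-trivial finite group is not cyclic, so $G=\mathbb Z/d$. By (F1), every $N(U,V)$ meets $d\mathbb N$.

(b) Given opene $U_a,V_a$, choose $n_a$ with $dn_a\in N(U_a,V_a)$, and put $W_a^0=U_a\cap f^{-dn_a}V_a$. For $j=1,\dots,d^2$, choose $k_j>\max_an_a$ with
$$k_ja\in N(f^{-n_a}W_a^{j-1},W_a^{j-1})\qquad(a\in A),$$
and define the opene sets
$$W_a^j=W_a^{j-1}\cap f^{-(k_ja-n_a)}W_a^{j-1}.$$
For every non-empty $J\subset[d^2]$ we have $\sum_{j\in J}(k_ja-n_a)\in N(W_a^0,W_a^0)$. To see this, start at a point of $W_a^{d^2}$ and apply the iterates in decreasing order of $j$.

Choose $J$ of size $d$ on which the $k_j$ are congruent modulo $d$. Then $k=\sum_{j\in J}k_j$ is divisible by $d$, and (F1) gives $ka\in N(U_a,V_a)$ for all $a$. So $\tau^d$ is transitive, where $\tau=f^A$.

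Finally, let $z$ be a transitive point of $\tau$, and let $L=\omega(z,\tau^d)$. The closed $\tau^d$-invariant sets $\tau^jL$, $0\le j<d$, cover $X^A$. One of them has interior, and so equals $X^A$. Applying $\tau^{d-j}$ gives $L=X^A$. The converse inclusion of transitive points is immediate. ∎

Consequently, for totally transitive systems, all three properties are invariant under rational dilation of $A$. They also pass to non-empty subsets of $A$, by projection.

For Δ-transitivity, the condition in (Q1) passes from $A\cup\{0\}$ to $E-\min E$ for any $E\subset A\cup\{0\}$ with $|E|\ge2$. Take the unused open sets to be $X$, and apply $f^{k\min E}$ to the resulting point.

This proves that the collections in Theorem C(1) and C(2) are down-sets. They are non-empty because they contain $\{1\}$.

### Realization in Theorem C(1)

Let $\mathcal K$ be a non-empty down-set for $\le$. List its members as $A_1,A_2,\dots$, each infinitely often. Put
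$$D_j=\{k_ja+o:a\in A_j,\ o\in\mathbb Z,\ |o|\le j\},\qquad D=\bigcup_jD_j,$$
where $k_j>j^2$ grows fast enough that $\min D_{j+1}>j\max D_j$.

Let $X\subset\{0,1\}^{\mathbb Z_{\ge0}}$ be the spacing shift [15] in which the distance between any two 1's lies in $D$. Spacing shifts were used for related examples in [14, 3].

Let $u,v$ be admissible words of length at most $j$, and let $a\in A_j$. Placing $u$ at $0$, $v$ at $k_ja$, and zeros elsewhere gives a point of $X$. The same $k_j$ works for all such words. Hence $X$ is weakly mixing and is $A$-transitive for every $A\in\mathcal K$.

Conversely, suppose $X$ is $B$-transitive. Using the cylinder $\{x_0=1\}$, we get $kB\subset D$ for arbitrarily large $k$. For large $k$, the growth condition puts $kB$ inside a single $D_j$ with $j>2\max B$.

Write $kb=k_ja_b+o_b$ with $a_b\in A_j$ and $|o_b|\le j$. For $b,b'\in B$,
$$k_j|b'a_b-ba_{b'}|=|bo_{b'}-b'o_b|\le2j\max B<k_j.$$
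So $a_b/b$ is constant. Thus $B\le A_j$, and $B\in\mathcal K$. ∎

### Realization in Theorem C(2)

Let $\mathcal K$ be a non-empty down-set for $\le_\Delta$. It contains every singleton. For a finite $E\subset\mathbb Z$ with $|E|\ge2$, put
$$E^*=(E-\min E)\setminus\{0\}.$$
Call $E$ *coarse* if $\gcd(E^*)^2\ge\max E^*$.

Let $X$ consist of the $x\in\{0,1\}^{\mathbb Z_{\ge0}}$ such that $E^*\in\mathcal K$ for every coarse subset $E$ of the support of $x$. This is a subshift, and it contains $1000\cdots$.

If $B\notin\mathcal K$ and $k\ge\max B$, then $\{0\}\cup kB$ is coarse and $kB\notin\mathcal K$. No point of $X$ has 1's at all these positions. By (Q1), $X$ is not Δ-$B$-transitive.

Now let $A\in\mathcal K$, and let $u_a$ $(a\in A\cup\{0\})$ be admissible words of length $\ell$. Put $C=2\ell\max A$ and take any $k>C^2+\ell$. Let $y$ have $u_a$ at position $ka$, and zeros elsewhere. We claim that $y\in X$.

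Let $E$ be a coarse subset of the support of $y$, and put $g=\gcd(E^*)$.

- If $g\le C$, then $E$ has diameter at most $C^2$. It lies inside one of the words, so $E^*\in\mathcal K$.
- If $g>C$, distinct points of $E$ lie in distinct words. Write them as $e_i=ka_i+o_i$, with $a_0<a_1<\cdots$ and $0\le o_i<\ell$. The integer
$$(a_1-a_0)(e_i-e_0)-(a_i-a_0)(e_1-e_0)$$
is divisible by $g$. Its terms involving $k$ cancel, so its absolute value is at most $C$. It is therefore zero. Thus $E$ is an increasing affine image of $\{a_i\}$. This gives $E^*\le_\Delta A$, and so $E^*\in\mathcal K$.

The claim follows, and (Q1) shows that $X$ is Δ-$A$-transitive. Since every large $k$ works, the case $A=\{1\}$ gives strong mixing. ∎

**Corollary 5.2.** Let $|A|\ge2$. Then $A$-transitivity implies $B$-transitivity for all systems iff $B\le A$. Likewise, Δ-$A$-transitivity implies Δ-$B$-transitivity for all systems iff $B\le_\Delta A$.

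For $S\subset\mathbb N$, Δ-$A$-transitivity for all finite $A\subset S$ is equivalent to Δ-transitivity iff $S$ contains arbitrarily long arithmetic progressions.

*Proof.* Apply Lemma 5.1(a) and Theorem C to the down-set generated by $A$, or by the finite subsets of $S$. ∎

For example, by the Green–Tao theorem [12], it suffices to test Δ-transitivity on vectors of primes.

## 6. Proof of Theorem B

Theorem A gives (1)⇒(2) and (1)⇒(3).

Suppose (1) fails. Replacing $r=\infty$ by a suitable finite value if necessary, we have $F\in\mathcal F\setminus\mathcal T_r$ with $2\le r<\infty$. We may assume $F\ne\emptyset$, since otherwise we can use $\{1\}$.

**Failure of (2).** Let $\mathcal K$ be the down-set for $\le$ generated by the finite subsets of $F$. It does not contain $[r]$, because a rational dilate of $[r]$ inside $\mathbb N$ is an integer dilate.

Theorem C(1) gives a system that is $A$-transitive for every finite $A\subset F$, but is not $[r]$-transitive. In this system $F\preceq N(U,V)$ for all opene $U,V$. So it is $\mathcal F$-transitive.

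**Failure of (3).** Let $X\subset\{0,1,2\}^{\mathbb Z_{\ge0}}$ be the subshift that forbids
$$x_t=2,\qquad x_{t+s}=x_{t+2s}=\dots=x_{t+rs}=1$$
for every non-zero integer $s$, of either sign. By (Q1), $X$ is not Δ-$[r]$-transitive.

Let $A\subset F$ be finite, let $u,v$ be admissible words of length $\ell$, and let $k\ge2\ell$. Place $v$ at $0$, a copy of $u$ at each $ka$ $(a\in A)$, and zeros elsewhere. We claim that this sequence lies in $X$.

Suppose it contains a forbidden pattern. Write its positions as
$$t+is=kc_i+o_i,\qquad c_i\in A\cup\{0\},\quad0\le o_i<\ell,\quad0\le i\le r.$$
The second differences of $(o_i)$ are divisible by $k$ and have absolute value less than $2\ell$. They vanish, so both $(o_i)$ and $(c_i)$ are arithmetic progressions. There are three cases.

- If all $c_i$ are zero, the forbidden pattern occurs in $v$.
- If no $c_i$ is zero, then $u$ has the symbols $2,1,\dots,1$ at $o_0,\dots,o_r$. The common difference is non-zero because the first two symbols differ. So the forbidden pattern occurs in $u$.
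- Otherwise, $(c_i)$ is a non-constant progression of non-negative integers containing $0$. Its terms are $0,d,\dots,rd$ for some $d\in\mathbb N$, so $F\in\mathcal T_r$.

Each case is a contradiction, which proves the claim.

For each cylinder $U$ and each finite $A\subset F$, the open set
$$\{x:kA\subset N(x,U)\text{ for some }k\}$$
is therefore dense. By Baire's theorem, some $x$ satisfies $F\preceq N(x,U)$ for every opene $U$. This point is $\mathcal F$-transitive.

**Uniqueness.** If $G$ is multiplicatively thick, then $F\preceq G$ for every $F$. So every non-empty dilation-closed family contains $\mathcal T_\infty$. Together with (1), this gives the last assertion. ∎

## 7. Proof of Theorem C(3)

We first construct countably many systems whose positive powers are all jointly disjoint. Let $\sigma$ denote the shift.

**Proposition 7.1.** There are subshifts $Y_j\subset\{0,1\}^{\mathbb Z}$ $(j\in\mathbb N)$, each with more than one point, such that $\prod_{j,t\in\mathbb N}(Y_j,\sigma^t)$ is minimal.

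For non-empty words $u,v$ with $|v|=|u|+1$, let $Y(u,v)$ be the subshift of bi-infinite concatenations of $u$ and $v$.

**Lemma 7.2.** Fix $u,v$ and $m$. For every sufficiently large prime $p$, there is a concatenation $z$ of length $p$ with the following property. For all integers $\theta_1,\dots,\theta_m$ and all words $w_1,\dots,w_m$ of length $m$ in $Y(u,v)$, there is $s$ such that the periodic sequence $z^\infty$ has $w_t$ at position $\theta_t+ts$ for every $t\in[m]$.

*Proof.* Every sufficiently large integer is the length of a concatenation. Hence there is $g\ge m$ such that, whenever $g\le i\le L-g$, any given word of length $m$ in $Y(u,v)$ occurs at position $i$ in some concatenation of length $L$.

Put $G=8gm$. Divide $[0,p)$ into intervals, called *slots*, with lengths in $[G,2G)$. Fill the slots independently, each with a uniformly chosen word that is a concatenation of the right length.

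Call position $i$ of a slot of length $L$ *interior* if $g\le i\le L-g$. A given word occurs at a given interior position with probability at least $\eta=2^{-2G}$, and this event depends only on that slot. At most $p/(4m)$ positions are not interior.

Fix the $\theta_t$ and $w_t$. Call $s\in\mathbb Z/p$ *good* if the positions $\theta_t+ts\bmod p$ are interior and lie in distinct slots. For $p>m$, each map $s\mapsto\theta_t+ts$ is a bijection of $\mathbb Z/p$, and so is the difference of any two of these maps. Hence at most $p/4+4Gm^2$ values are not good. For large $p$, at least $p/2$ are good.

Each $s$ shares a slot with at most $2Gm^2$ values, itself included. We can therefore choose at least $p/(4Gm^2)$ good values that use pairwise disjoint slots. The probability that they all fail is at most
$$(1-\eta^m)^{p/(4Gm^2)}.$$
There are at most $p^m2^{m^2}$ choices of the residues $\theta_t$ and the words $w_t$. For large $p$, the union bound is less than $1$. ∎

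*Proof of Proposition 7.1.* Start with $(u_j,v_j)=(01,011)$ for every $j$.

At stage $m$, apply Lemma 7.2 to the current pairs with $j\le m$. This gives words $z_j$, which we take of distinct prime lengths $p_j$. Replace these pairs by
$$u_j'=z_j^Ku_j,\qquad v_j'=z_j^Kv_j.$$
We claim that, for sufficiently large $K$, the following holds.

> (∗) For any points $y_{j,t}\in Y(u_j',v_j')$ and any words $w_{j,t}$ of length $m$ in $Y(u_j,v_j)$, where $j,t\le m$, there is $s\ge0$ such that every $y_{j,t}$ has $w_{j,t}$ at position $ts$.

Put $\Pi=p_1\cdots p_m$. Each $y_{j,t}$ consists of runs $z_j^K$ separated by words whose lengths do not depend on $K$. Consider the $s_0\ge0$ for which the interval $[ts_0,\,t(s_0+\Pi)+m]$ is not inside one run of $y_{j,t}$. They have upper density $O(1/K)$, uniformly in the point.

For large $K$, some $s_0$ therefore avoids all $m^2$ exceptional sets. On the corresponding interval, each $y_{j,t}$ agrees with a shift of $z_j^\infty$. For each $j$, Lemma 7.2 supplies a suitable residue of $s$ modulo $p_j$. The Chinese remainder theorem gives one $s\in[s_0,s_0+\Pi)$ with all these residues. This proves (∗).

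Let $Y_j$ be the intersection of the decreasing subshifts with index $j$. It is non-empty, and each of its points contains both symbols, so it has more than one point.

A basic open set in the product prescribes words on some $[-n,n]$ in finitely many coordinates $(j,t)$. Given any point $(y_{j,t})$ of the product, choose $m\ge2n+1$ exceeding these indices. Extend the words to length $m$, and choose admissible words arbitrarily for the remaining $j,t\le m$. Applying (∗) to the points $\sigma^{-n}y_{j,t}$ shows that the forward orbit enters the open set. So the product is minimal. ∎

**Proof of Theorem C(3).** We use products of different powers, a device that appears in an example of H. Xu and C. Liu [7, §5]; compare also [11, Example 3.6]. For a single ratio, any non-trivial multi-minimal system could serve as the building block. Proposition 7.1 lets us treat infinitely many ratios without creating unwanted ones.

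Choose systems $Y_*$ and $Y_\rho$ $(\rho\in R)$ with distinct indices from Proposition 7.1. Write $\rho=b_\rho/a_\rho$, and put
$$(X,f)=(Y_*,\sigma)\times\prod_{\rho\in R}\big(Y_\rho\times Y_\rho,\ \sigma^{a_\rho}\times\sigma^{b_\rho}\big).$$
Then $f^A$ is the product of the systems
$$(Y_*,\sigma^n),\qquad(Y_\rho,\sigma^{a_\rho n}),\qquad(Y_\rho,\sigma^{b_\rho n})\qquad(n\in A,\ \rho\in R).$$

An entry of this list is repeated exactly when $a_\rho n=b_\rho n'$ for some $\rho\in R$ and $n,n'\in A$. Equivalently, a ratio of two elements of $A$ lies in $R$.

If there is no repetition, $f^A$ is a factor of the product in Proposition 7.1 and is minimal. If there is one, equality of the two coordinates defines a non-empty proper closed invariant set. This proves the assertion about $A$-minimality. In particular, $f$ is minimal.

It remains to prove weak mixing. Let $g$ be the factor of $f$ obtained by keeping only finitely many $\rho$. By the same argument, $g\times g^n$ is minimal for large $n$. An eigenfunction $\varphi$ of $g$ as in (Q4) would give the non-constant continuous invariant function $\varphi(y)^n\overline{\varphi(y')}$ on this product. So $g$ is weakly mixing. Basic open sets of $X$ depend on finitely many coordinates, so $f$ is weakly mixing too. ∎

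**Corollary 7.3.** For $a<b$, $A$-minimality implies $\{a,b\}$-minimality for all systems iff $b/a$ is a ratio of two elements of $A$.

*Proof.* Sufficiency follows from projection and Lemma 5.1. For necessity, take $R=\{b/a\}$. ∎

## 8. What is not settled

Corollary 7.3 treats only target vectors with two entries. I do not know whether minimality of $f^a\times f^b$ for all $a\ne b$ implies multi-minimality. For this reason, I do not claim an analogue of the uniqueness statement in Theorem B for $\mathcal S_\infty$.
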